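\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{palatino}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\let\eps=\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{e}_{#1}}
\newcommand{\optg}{\Gamma_*}
\newcommand{\newg}{\widehat{\Gamma}}
\newcommand{\disj}{\mathsf{Disj}_V(k)}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\symdiff}{\mathbin{\triangle}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{How to Round Subspaces by Reweighting:\\ A Short Proof with Linear Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
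Suppose that a $k$-dimensional subspace of $\R^n$ is within squared spectral distance $\eps$ of the span of the indicator vectors of $k$ disjoint sets. Sinop proved that every one of these sets can be recovered in polynomial time with relative error $O(\sqrt{\eps})$, whatever their number and sizes. We give a short, self-contained proof of this theorem by means of a simpler algorithm. After finding a cluster, the algorithm rebuilds the subspace of the remaining clusters from a reweighting of the input. The rebuilt subspace satisfies the same error bound in every round.

The proof also improves $O(\sqrt{\eps})$ to $O(\eps)$, which is a constant factor approximation for subspace rounding. As applications, we obtain sharper bounds for recovering the sparsest $k$-partition of a graph and for approximating a graph by a disjoint union of cliques.
\end{abstract}

\section{Introduction}
\label{sec:intro}

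Spectral clustering first computes a subspace and then has to turn it into a partition. Even when the subspace is close to one spanned by cluster indicators, it arrives in an arbitrary basis, from which the clusters cannot be read off. This paper concerns the rounding step.

The input is a matrix $Y\in\R^{k\times n}$ with orthonormal rows. For a family $\Gamma$ of $k$ disjoint non-empty subsets of $[n]$, let $Q_\Gamma$ be the orthogonal projection onto the span of their indicator vectors. We want to solve
\[
  \opt=\min_{\Gamma}\ \|Y(I-Q_\Gamma)\|_2^2 .
\]
The objective is the squared sine of the largest angle between the two subspaces. The main theorem of Sinop~\cite{Sin16} gives a polynomial time algorithm that achieves the value $O(\sqrt{\opt})$ and recovers each optimal cluster with relative error $O(\sqrt{\opt})$. The constants depend neither on $k$ nor on the cluster sizes.

It is easy to find one cluster by averaging. The difficulty is to remove $k$ clusters in succession without letting the errors add up. In~\cite{Sin16} this is done by keeping a coarse and a fine estimate of each cluster, boosting the first into the second, and repairing both families by bipartite matchings in every round. The induction tracks both estimates and the overlaps of the coarse ones with the other clusters.

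We keep a single matrix instead: a projection that approximates the span of the clusters not yet found. Our induction hypothesis is one inequality about this matrix, and three short lemmas restore it after each round. The sets found earlier play no part in later rounds. The resulting bounds are $O(\opt)$ in place of $O(\sqrt{\opt})$.

\subsection{Related Work}
\label{sec:related}

Clustering with the spectral norm goes back to Kumar and Kannan~\cite{KK10}. The method of Awasthi and Sheffet~\cite{AS12} gives error $O(k\eps)$ in our setting, and~\cite{Sin16}, the closest work to ours, removed the dependence on $k$. Gluch et al.~\cite{GKLMS21} later obtained error $O(\eps\log k)$ per cluster, with sublinear query time, for regular graphs made of expanders of comparable size and outer conductance $\eps\ll 1/\log k$. We know of no earlier $O(\eps)$ bound for the general problem.

Several of our ingredients are borrowed. From~\cite{Sin16} we take the plan of peeling off one cluster at a time and the use of a matching to make sets disjoint, an idea traced there to Bansal and Sviridenko~\cite{BS06}. Our Proposition~\ref{prop:weights} is a weighted form of an observation about principal minors in~\cite{Sin16}. Finding a cluster in a column of a projection matrix by averaging appears in Cole, Friedland and Reyzin~\cite{CFR17} and in Cole~\cite{Col21}, who points to the accumulation of errors as the obstacle to iterating it. Lemma~\ref{lem:reset} is a case of the Davis--Kahan theorem~\cite{DK70}, which we reprove. Alternating an extension step with an error reduction step is also how Kitaev~\cite{Kit24} obtains dimension-free bounds for approximate $C^*$-algebras. What we add is a convex minimization over node weights, which both recognizes a correct cluster and supplies the error reduction.

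\subsection{Organization}

Section~\ref{sec:background} fixes notation and Section~\ref{sec:contributions} states the result. The algorithm is in Section~\ref{sec:algo} and its analysis is in Section~\ref{sec:analysis}. Section~\ref{sec:applications} derives the two applications.

\section{Notation and Background}
\label{sec:background}

Let $V=[n]$. We write $\ind{S}$ for the indicator vector of $S\subseteq V$ and $\ind{u}$ for $\ind{\{u\}}$. From now on $\|\cdot\|$ is the Euclidean norm for vectors and the spectral norm for matrices, and $\|\cdot\|_F$ is the Frobenius norm. All projections are orthogonal. We use \emph{Weyl's inequality}: the $j^{th}$ largest eigenvalues of two symmetric matrices $M,M'$ differ by at most $\|M-M'\|$.

The following fact is standard~\cite{SS90}.

\begin{proposition}
\label{prop:proj}
If $P,Q$ are projections of equal rank, then $\|P-Q\|=\|(I-Q)P\|=\|(I-P)Q\|$.
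\end{proposition}

\begin{proof}
Write $P=FF^T$ and $Q=GG^T$, where $F,G$ have orthonormal columns. Since $F^TG$ is square, the last two norms both equal $s=\sqrt{1-\sigma_{\min}(F^TG)^2}$. The two terms of $(P-Q)x=P(I-Q)x-(I-P)Qx$ are orthogonal, so
\[
  \|(P-Q)x\|^2\le s^2\|(I-Q)x\|^2+s^2\|Qx\|^2=s^2\|x\|^2 .
\]
The reverse inequality follows from $(I-Q)P=(P-Q)P$.
\end{proof}

For a non-empty set $S$ and a family $A$ of disjoint non-empty sets, define the projections
\[
  \Pi_S=\frac{\ind{S}\ind{S}^T}{|S|},\qquad Q_A=\sum_{S\in A}\Pi_S .
\]
As in~\cite{Sin16}, $\disj$ is the set of families of $k$ disjoint non-empty subsets of $V$. We call them $k$-partitions, although they need not cover $V$. The distance between sets is $\Delta(S,T)=1-\frac{|S\cap T|^2}{|S||T|}$. By Proposition~\ref{prop:proj} in rank one,
\begin{equation}
\label{eq:delta}
  \Delta(S,T)=\min_{c\in\R}\frac{\|\ind{T}-c\,\ind{S}\|^2}{|T|}=\|\Pi_S-\Pi_T\|^2 .
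\end{equation}
For $k$-partitions, $\Delta(\Gamma,\newg)$ is the minimum of $\max_{T\in\Gamma}\Delta(T,\pi(T))$ over bijections $\pi:\Gamma\to\newg$.

\begin{proposition}
\label{prop:sets}
Let $\Gamma=\{T_1,\dots,T_k\}$ and $\newg=\{U_1,\dots,U_k\}$ be $k$-partitions with $|U_i\symdiff T_i|\le\beta|T_i|$ for all $i$. Then $\Delta(\Gamma,\newg)\le\beta$ and $\|Q_\Gamma-Q_{\newg}\|^2\le2\beta$.
\end{proposition}

\begin{proof}
For the first bound take $c=1$ in~\eqref{eq:delta}. For the second, let $f=\sum_i a_i\ind{T_i}$ and $g=\sum_i a_i\ind{U_i}$. Each node lies in at most two of the sets $U_i\symdiff T_i$, so
\[
  \|(I-Q_{\newg})f\|^2\le\|f-g\|^2\le2\sum_i a_i^2\,|U_i\symdiff T_i|\le2\beta\|f\|^2 .
\]
Now apply Proposition~\ref{prop:proj}.
\end{proof}

\section{Our Contributions}
\label{sec:contributions}

\begin{theorem}
\label{thm:main}
Let $Y\in\R^{k\times n}$ satisfy $YY^T=I_k$, and let $\optg\in\disj$ satisfy $\|Y(I-Q_{\optg})\|^2\le\eps$. Given only $Y$, the deterministic polynomial time algorithm \textsc{RoundSubspace} returns $\newg\in\disj$ with
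\[
  \Delta(\optg,\newg)\le2^{14}\eps
  \qquad\text{and}\qquad
  \|Y(I-Q_{\newg})\|^2\le2^{14}\eps .
\]
\end{theorem}

Both left-hand sides are at most $1$, and $\min(1,2^{14}\eps)\le128\sqrt{\eps}$. So Theorem~\ref{thm:main} contains both guarantees of the main theorem of~\cite{Sin16}, under the same hypothesis and for all $\eps$, $k$ and cluster sizes. We obtain them for a new algorithm, and do not reanalyze the pseudo-code of~\cite{Sin16}. We have not tried to optimize the constants or the running time. In particular, we do not claim the $O(k^2(n+m))$ time mentioned there for graphs with $m$ edges.

\section{Our Algorithm}
\label{sec:algo}

Throughout, $P=Y^TY$ is the projection onto the input subspace and $Q=Q_{\optg}$. A \emph{weighting} is a diagonal $n$-by-$n$ matrix $W$ with entries in $[0,1]$.

\subsection{Intuition}

For every weighting $W$, the matrix $QWQ$ is a linear combination of the projections $\Pi_T$, $T\in\optg$. We cannot compute it, but we can compute $PWP$, which is within $2\|P-Q\|$ of it. This has two uses.

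\paragraph{Recognizing a cluster.}
Let $R$ approximate the projection onto the remaining clusters. If $S$ is close to one of them, then $R-\Pi_S$ is close to some $PWP$: give weight $1$ to the other remaining clusters. Conversely, if $R-\Pi_S$ is close to some $PWP$, then $\Pi_S$ is close to a combination of the $\Pi_T$. As $\Pi_S$ has rank one, it must be close to a single $\Pi_T$.

\paragraph{Resetting the error.}
The weighting $W$ inherits the errors of $R$ and $S$. These errors perturb the eigenvalues of $QWQ$, but the cluster indicators remain \emph{exact} eigenvectors. So as long as the eigenvalues stay separated, the top eigenspace of $PWP$ has an error governed by $\|P-Q\|$ alone. We take it as the next $R$.

\subsection{Overview}
\label{sec:overview}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm} $\newg=\textsc{RoundSubspace}(Y)$.
\begin{enumerate}
\item $P\gets Y^TY$ and $R\gets P$.
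\item For $i\gets1$ to $k$:
  \begin{enumerate}
  \item \textsc{Propose}. For each $u\in V$, let $C_u$ be a non-empty set $C$ that minimizes $\big\|R\ind{u}-\ind{C}/|C|\big\|$.
  \item \textsc{Select}. Find $S_i\in\{C_u\mid u\in V\}$ and a weighting $W$ that minimize
  \[
    \|R-\Pi_{S_i}-PWP\|
  \]
  up to additive error $\frac{1}{128n}$.
  \item \textsc{Reset}. $R\gets$ the projection onto the top $k-i$ eigenvectors of $PWP$.
  \end{enumerate}
\item \textsc{Unravel}. Find disjoint sets $U_i\subseteq S_i$ that maximize $\min_i|U_i|/|S_i|$.
\item Return $\{U_1,\dots,U_k\}$. (If some $U_i$ is empty, return any $k$ distinct singletons.)
\end{enumerate}
\end{minipage}}
\end{center}

Ties are broken arbitrarily. As in~\cite{Sin16}, we treat eigenvector computation as a polynomial time primitive. Each step then takes polynomial time:
\begin{itemize}
\item In \textsc{Propose}, the best set of a given size $m$ consists of the $m$ largest coordinates of $R\ind{u}$. We sort and try every $m$.
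\item In \textsc{Select}, for each of the at most $n$ candidates, the objective is a convex $1$-Lipschitz function of the diagonal of $W$, which ranges over $[0,1]^n$. An extreme eigenvector gives a subgradient. After $t$ steps, projected subgradient descent has error at most $\sqrt{n/t}$~\cite[Theorem 3.2]{Bub15}, so $O(n^3)$ steps suffice.
\item In \textsc{Unravel}, the optimum is a fraction with denominator at most $n$. A value $t$ is feasible exactly when one can match $\lceil t|S_i|\rceil$ copies of each $i$ to distinct nodes, with copies of $i$ going to nodes of $S_i$. This is bipartite matching.
\end{itemize}

\section{Analysis of the Algorithm}
\label{sec:analysis}

\subsection{Preliminaries}

The output is always a $k$-partition, so Theorem~\ref{thm:main} is trivial for $\eps>2^{-14}$. Assume $\eps\le2^{-14}$ and put
\[
  \delta=\max\Big(\sqrt{\eps},\ \frac{1}{128n}\Big)\le\frac{1}{128}.
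\]
By Proposition~\ref{prop:proj}, $\|P-Q\|=\|Y(I-Q)\|\le\sqrt{\eps}\le\delta$. For a subfamily $A\subseteq\optg$, say that a projection $R$ \emph{tracks} $A$ if
\[
  \rank R=|A|\qquad\text{and}\qquad\|R-Q_A\|\le3\delta .
\]
This is the only invariant we need. Initially $R=P$ tracks $\optg$.

\begin{proposition}
\label{prop:weights}
Let $W$ be a weighting, and let $w_T\in[0,1]$ be the average of its diagonal over $T$. Then
\[
  QWQ=\sum_{T\in\optg}w_T\Pi_T
  \qquad\text{and}\qquad
  \|PWP-QWQ\|\le2\delta .
\]
\end{proposition}

\begin{proof}
We have $\Pi_TW\Pi_T=w_T\Pi_T$, and $\Pi_TW\Pi_{T'}=0$ for disjoint $T,T'$. The bound follows from $PWP-QWQ=(P-Q)WP+QW(P-Q)$.
\end{proof}

\subsection{Correctness of \textsc{Propose}}

\begin{lemma}
\label{lem:propose}
If $R$ tracks $A\ne\emptyset$, then $\|\Pi_{C_u}-\Pi_T\|\le9\delta$ for some $u\in V$ and $T\in A$.
\end{lemma}

\begin{proof}
The matrix $R-Q_A$ has rank at most $2|A|$, and $Q_A\ind{u}=\ind{T}/|T|$ for $u\in T\in A$. Hence
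\[
  \sum_{T\in A}\sum_{u\in T}\Big\|R\ind{u}-\frac{\ind{T}}{|T|}\Big\|^2
  \le\|R-Q_A\|_F^2\le18\delta^2|A| .
\]
So some $T\in A$ and $u\in T$ have $\|R\ind{u}-\ind{T}/|T|\|^2\le18\delta^2/|T|$. By the choice of $C_u$, the vector $\ind{C_u}/|C_u|$ is at least as close to $R\ind{u}$. The triangle inequality and~\eqref{eq:delta} give
\[
  \|\Pi_{C_u}-\Pi_T\|^2\le|T|\,\Big\|\frac{\ind{T}}{|T|}-\frac{\ind{C_u}}{|C_u|}\Big\|^2\le72\delta^2 .\qedhere
\]
\end{proof}

\subsection{Correctness of \textsc{Select}}

\begin{lemma}
\label{lem:select}
Suppose that $R$ tracks $A\ne\emptyset$, and that \textsc{Select} finds $S$ and $W$. Then some $T\in A$ has
\[
  \|\Pi_S-\Pi_T\|\le40\delta
  \qquad\text{and}\qquad
  \|QWQ-Q_{A\setminus\{T\}}\|\le20\delta .
\]
\end{lemma}

\begin{proof}
Take $u$ and $T_0\in A$ from Lemma~\ref{lem:propose}. Let $W_0$ have weight $1$ on the clusters in $A\setminus\{T_0\}$ and $0$ elsewhere, so that $QW_0Q=Q_A-\Pi_{T_0}$. Then
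\[
  \|R-\Pi_{C_u}-PW_0P\|\le\|R-Q_A\|+\|\Pi_{T_0}-\Pi_{C_u}\|+\|QW_0Q-PW_0P\|\le14\delta .
\]
The additive error of \textsc{Select} is at most $\delta$, so $\|R-\Pi_S-PWP\|\le15\delta$. Put $D=Q_A-QWQ$. Replacing $R$ by $Q_A$ and $PWP$ by $QWQ$ gives
\[
  \|D-\Pi_S\|\le15\delta+3\delta+2\delta=20\delta .
\]
By Weyl's inequality, the largest eigenvalue of $D$ is within $20\delta$ of $1$, and hence positive, and all the others are within $20\delta$ of $0$. By Proposition~\ref{prop:weights}, $D=\sum_{T\in\optg}d_T\Pi_T$ with $d_T\le0$ for $T\notin A$. So the largest eigenvalue is $d_T$ for some $T\in A$, and $\|D-\Pi_T\|\le20\delta$. This is the second claim, and the first follows by the triangle inequality.
\end{proof}

\subsection{Correctness of \textsc{Reset}}

The next lemma brings the error $20\delta$ back down to $3\delta$.

\begin{lemma}
\label{lem:reset}
Let $B\subseteq\optg$, and let $W$ be a weighting with $\|QWQ-Q_B\|\le20\delta$. Then the projection $R'$ onto the top $|B|$ eigenvectors of $PWP$ tracks $B$.
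\end{lemma}

\begin{proof}
We may assume $B\ne\emptyset$. Put $M=PWP$, $G=QWQ$ and $N=I-Q_B$. Write $R'=ZZ^T$, where $Z$ has orthonormal columns and $MZ=Z\Lambda$ with $\Lambda$ diagonal. Since $\|M-Q_B\|\le22\delta$, Weyl's inequality shows that the diagonal entries of $\Lambda$ are at least $1-22\delta$.

By Proposition~\ref{prop:weights}, $G$ commutes with $N$, so $NG=GN=(G-Q_B)N$. Therefore
\[
  NZ\Lambda=NMZ=N(M-G)Z+(G-Q_B)NZ .
\]
Let $s=\|NZ\|$, which equals $\|R'-Q_B\|$ by Proposition~\ref{prop:proj}. Taking norms gives $(1-22\delta)s\le2\delta+20\delta s$. Hence $s\le2\delta/(1-42\delta)\le3\delta$, because $\delta\le1/128$.
\end{proof}

\subsection{Correctness of \textsc{Unravel}}

\begin{lemma}
\label{lem:unravel}
If $T_1,\dots,T_k$ are disjoint and $\Delta(S_i,T_i)\le\eta\le\frac14$ for all $i$, then the sets found by \textsc{Unravel} are non-empty and satisfy $|U_i\symdiff T_i|\le4\eta|T_i|$.
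\end{lemma}

\begin{proof}
Let $m_i=\max(|S_i|,|T_i|)$. From
\[
  (1-\eta)|S_i||T_i|\le|S_i\cap T_i|^2\le|S_i\cap T_i|\min(|S_i|,|T_i|)
\]
we get $|S_i\cap T_i|\ge(1-\eta)m_i$. The sets $S_i\cap T_i$ are disjoint, so they are a feasible choice in \textsc{Unravel}. Thus $|U_i|\ge(1-\eta)|S_i|>0$, and
\[
  |U_i\symdiff T_i|\le|S_i\setminus U_i|+|S_i\setminus T_i|+|T_i\setminus S_i|
  \le3\eta m_i\le\frac{3\eta}{1-\eta}|T_i|\le4\eta|T_i| .\qedhere
\]
\end{proof}

\subsection{Correctness of \textsc{RoundSubspace}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that at the start of round $i$, the projection $R$ tracks a family $A$ of $k-i+1$ clusters. This holds for $i=1$. Lemma~\ref{lem:select} gives $T_i\in A$ with $\Delta(S_i,T_i)\le1600\delta^2$. By the same lemma and Lemma~\ref{lem:reset}, the new $R$ tracks $A\setminus\{T_i\}$. By induction, $T_1,\dots,T_k$ is an ordering of $\optg$.

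Lemma~\ref{lem:unravel} with $\eta=1600\delta^2<\frac14$ now gives $|U_i\symdiff T_i|\le6400\delta^2|T_i|$. If $\delta=\frac{1}{128n}$, the right side is less than $1$, so $U_i=T_i$. Otherwise $\delta^2=\eps$. In both cases
\begin{equation}
\label{eq:final}
  |U_i\symdiff T_i|\le6400\,\eps\,|T_i|\qquad\text{for all } i .
\end{equation}
By Proposition~\ref{prop:sets}, $\Delta(\optg,\newg)\le6400\eps$ and
\[
  \|Y(I-Q_{\newg})\|\le\|Y(I-Q)\|+\|Q-Q_{\newg}\|\le\sqrt{\eps}+\sqrt{12800\eps}\le128\sqrt{\eps}.\qedhere
\]
\end{proof}

\begin{remark}[Small clusters]
By~\eqref{eq:final}, when $\eps\le2^{-14}$ every cluster with fewer than $1/(6400\eps)$ nodes is recovered exactly.
\end{remark}

\begin{remark}[Covering all nodes]
If $\optg$ covers $V$, the output can be made to cover $V$ too. Take the least $t\ge0$ for which $\sum_i\lfloor t|U_i|\rfloor$ is at least the number of uncovered nodes, and distribute those nodes so that $U_i$ receives at most $t|U_i|$ of them. For $\eps\le2^{-14}$, put $\beta=6400\eps<\frac12$. There are at most $\sum_i|T_i\setminus U_i|$ uncovered nodes and $|T_i\setminus U_i|\le2\beta|U_i|$, so $t\le2\beta$. Thus $U_i$ gains at most $3\beta|T_i|$ nodes, and Proposition~\ref{prop:sets} applies with $4\beta$.
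\end{remark}

\section{Applications}
\label{sec:applications}

Both applications come from~\cite{Sin16}. We rederive them with the improved bounds.

\subsection{\textsc{$k$-expansion}}

Consider a graph on $V$ with non-negative edge weights and Laplacian $L$, whose eigenvalues are $\lambda_1\le\dots\le\lambda_n$. Let $\mathrm{cut}(T)$ be the weight of the edges leaving $T$, and let $\optg$ attain
\[
  \phi_k=\min_{\Gamma\in\disj}\max_{T\in\Gamma}\frac{\mathrm{cut}(T)}{|T|}.
\]
The bound in~\cite{Sin16} is the square root of the following one.

\begin{corollary}
If $\lambda_{k+1}>0$ and the rows of $Y$ are the bottom $k$ eigenvectors of $L$, then \textsc{RoundSubspace} returns $\newg$ with $\Delta(\optg,\newg)\le O(\phi_k/\lambda_{k+1})$.
\end{corollary}

\begin{proof}
Let $f=\sum_{T\in\optg}a_T\ind{T}$. Each edge leaves at most two clusters, so
\[
  \lambda_{k+1}\|(I-P)f\|^2\le f^TLf\le2\sum_{T\in\optg}a_T^2\,\mathrm{cut}(T)\le2\phi_k\|f\|^2 .
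\]
By Proposition~\ref{prop:proj}, Theorem~\ref{thm:main} applies with $\eps=2\phi_k/\lambda_{k+1}$.
\end{proof}

\subsection{Matrix and Graph Approximations}

In~\cite{Sin16}, the two bounds below are $O(\sqrt{\eps})$ and $O(\eps^{1/4})$ respectively.

\begin{corollary}
Given a symmetric matrix $X$ with $\|X-Q_{\optg}\|\le\eps$ for some $\optg\in\disj$, one can find in polynomial time $\newg\in\disj$ with $\Delta(\optg,\newg)\le O(\eps^2)$ and $\|X-Q_{\newg}\|\le O(\eps)$.
\end{corollary}

\begin{proof}
Let the rows of $Y$ be the top $k$ eigenvectors of $X$. By Weyl's inequality $\|X-P\|\le\eps$, so $\|P-Q\|\le2\eps$. Theorem~\ref{thm:main}, applied with $4\eps^2$, and Proposition~\ref{prop:proj} give $\Delta(\optg,\newg)\le2^{16}\eps^2$ and $\|P-Q_{\newg}\|\le256\eps$. Hence $\|X-Q_{\newg}\|\le257\eps$.
\end{proof}

Taking $X=I-L$ gives the graph version. If a Laplacian is $\eps$-close in spectral norm to that of a disjoint union of $k$ normalized cliques, then we can find $k$ disjoint sets $\newg$ with $\|L-(I-Q_{\newg})\|\le O(\eps)$.

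\begin{thebibliography}{GKL+21}

\bibitem[AS12]{AS12}
P.~Awasthi and O.~Sheffet.
Improved spectral-norm bounds for clustering.
In \emph{APPROX-RANDOM}, 2012.

\bibitem[BS06]{BS06}
N.~Bansal and M.~Sviridenko.
The Santa Claus problem.
In \emph{STOC}, 2006.

\bibitem[Bub15]{Bub15}
S.~Bubeck.
Convex optimization: Algorithms and complexity.
\emph{Foundations and Trends in Machine Learning}, 8(3--4), 2015.

\bibitem[CFR17]{CFR17}
S.~Cole, S.~Friedland, and L.~Reyzin.
A simple spectral algorithm for recovering planted partitions.
\emph{Special Matrices}, 5, 2017. arXiv:1503.00423.

\bibitem[Col21]{Col21}
S.~Cole.
A note on projection-based recovery of clusters in Markov chains.
arXiv:2109.05165, 2021.

\bibitem[DK70]{DK70}
C.~Davis and W.~M. Kahan.
The rotation of eigenvectors by a perturbation. III.
\emph{SIAM Journal on Numerical Analysis}, 7(1), 1970.

\bibitem[GKL+21]{GKLMS21}
G.~Gluch, M.~Kapralov, S.~Lattanzi, A.~Mousavifar, and C.~Sohler.
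Spectral clustering oracles in sublinear time.
In \emph{SODA}, 2021. arXiv:2101.05549.

\bibitem[Kit24]{Kit24}
A.~Kitaev.
Almost-idempotent quantum channels and approximate $C^*$-algebras.
arXiv:2405.02434, 2024.

\bibitem[KK10]{KK10}
A.~Kumar and R.~Kannan.
Clustering with spectral norm and the $k$-means algorithm.
In \emph{FOCS}, 2010.

\bibitem[Sin16]{Sin16}
A.~K. Sinop.
How to round subspaces: A new spectral clustering algorithm.
In \emph{SODA}, 2016. arXiv:1503.00827.

\bibitem[SS90]{SS90}
G.~W. Stewart and J.-G. Sun.
\emph{Matrix Perturbation Theory}.
Academic Press, 1990.

\end{thebibliography}

\end{document}
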